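\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{K\"ahler--Einstein metrics on varieties of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iliev and Manivel attached to the four Severi varieties four Fano manifolds of
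Picard number one and of dimensions $3$, $6$, $12$ and $24$. The first is the
quintic del Pezzo threefold. We show that the other three carry
K\"ahler--Einstein metrics, and we compute their equivariant
$\alpha$-invariants. The proof rests on a lower bound for the equivariant
stability threshold in terms of the normal bundles of the closed orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$, let $H$ be an ample
divisor on $X$, and let $E$ be a prime divisor over $X$. Denote by $A(E)$ the
log discrepancy of $E$, and put
$$
S(H;E)=\lim_{m\to\infty}\frac{1}{m\,h^0(X,mH)}\sum_{j\ge 1}
\dim\Big\{u\in H^0(X,mH)\ \Big|\ \ord_E(u)\ge j\Big\}.
$$
The limit exists and is homogeneous of degree one in $H$ (see
\cite{FO18}, \cite{BJ20}). Let $G\subset\Aut(X)$ be a reductive subgroup.

\begin{definition}[cf. \cite{Go20}, \cite{Zh21}]
The $G$-equivariant stability threshold of $X$ is
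$$
\delta_G(X)=\inf\left\{\frac{A(E)}{S(-K_X;E)}\ \Big|\
E\ \text{is a $G$-invariant prime divisor over}\ X\right\}.
$$
\end{definition}

We use this number through the following criterion. It combines
\cite[Corollary~4.14]{Zh21} with the Yau--Tian--Donaldson theorem
\cite{CDS15}, \cite{Ti15} (see also \cite{DS16}).

\begin{theorem}\label{theorem:criterion}
If $\delta_G(X)>1$, then $X$ is K-polystable and has a K\"ahler--Einstein
metric.
\end{theorem}

An older sufficient condition, due to Tian \cite{Ti87}, is the inequality
$\alpha_G(X)>n/(n+1)$. Here $\alpha_G(X)$ is the infimum of the numbers
$m\cdot\lct(X,\mathcal{D})$, taken over all $m\ge 1$ and all non-empty
$G$-invariant linear systems $\mathcal{D}\subset|-mK_X|$.

We are interested in Fano manifolds of Picard number one on which a group acts
with a dense orbit. The homogeneous ones are K\"ahler--Einstein. For the others
both answers occur.

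\begin{example}
The del Pezzo manifolds of degree $5$ and of dimensions $4$ and $5$ are
K-unstable (see \cite{Fu17}).
\end{example}

\begin{example}\label{example:spherical}
Suppose that $X$ is spherical, that is, a Borel subgroup of $G$ has a dense
orbit. Then the existence of a K\"ahler--Einstein metric is decided by the
position of a weighted barycenter of the moment polytope (see \cite{De20}, and
\cite{Zhe26} for another approach). In this way one finds that all smooth Fano
symmetric varieties of Picard number one are K\"ahler--Einstein (see
\cite{LPY21}).
\end{example}

\begin{example}\label{example:threefolds}
Let $X$ be the Mukai--Umemura threefold or the quintic del Pezzo threefold
$V_5$, and let $G=\mathrm{PGL}_2(\CC)$. These varieties are not spherical. One
has $\alpha_G(X)=5/6$ by \cite{Do07} and \cite{CS09}, respectively, so both are
K\"ahler--Einstein. Further threefolds with an action of $\SL_2(\CC)$ are
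treated in \cite{Ro21}.
\end{example}

\bigskip

The threefold $V_5$ is the first term of a series. Let $\mathbb{A}$ be the
complex composition algebra of dimension $a\in\{1,2,4,8\}$, let $J$ be the
Jordan algebra of Hermitian $3\times 3$ matrices over $\mathbb{A}$, and let
$J_0\subset J$ be the hyperplane of traceless matrices. The identity component
$G$ of $\Aut(J)$ is
$$
\mathrm{PGL}_2(\CC),\qquad \mathrm{PGL}_3(\CC),\qquad \mathrm{PSp}_6(\CC),
\qquad \mathrm{F}_4,
$$
respectively.

\begin{definition}
The \emph{variety of reductions} $Y_a\subset\mathrm{Gr}(2,J_0)$ is the closure
of the $G$-orbit of the plane of diagonal traceless matrices.
\end{definition}

\begin{theorem}[Iliev and Manivel \cite{IM05}]\label{theorem:IM}
The variety $Y_a$ is smooth of dimension $3a$. Its Picard group is generated by
the Pl\"ucker class $H$, and $-K_{Y_a}\sim(a+1)H$.
\end{theorem}

It is also shown in \cite{IM05} that $Y_a$ is a compactification of $\CC^{3a}$.
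The results quoted above say the following about these manifolds:
\begin{itemize}
\item $Y_1\cong V_5$ is K\"ahler--Einstein by Example~\ref{example:threefolds};
\item $Y_2$, $Y_4$ and $Y_8$ are not spherical $G$-varieties (see
Remark~\ref{remark:not-spherical}), so that Example~\ref{example:spherical}
does not cover them.
\end{itemize}
To our knowledge, the existence of K\"ahler--Einstein metrics on $Y_2$, $Y_4$
and $Y_8$ has remained open. We settle all three cases.

\begin{theorem}\label{theorem:main}
Let $a\in\{2,4,8\}$. Then
$$
\delta_G(Y_a)\ge\frac{3a+1}{(a+1)\big(\sqrt{3}+3/5\big)}>1.
$$
In particular, the manifold $Y_a$ is K-polystable and has a K\"ahler--Einstein
metric.
\end{theorem}

This cannot be obtained from Tian's condition for the group $G$, as the next
result shows. It extends the equality $\alpha_G(Y_1)=5/6$ of \cite{CS09} to the
whole series.

\begin{theorem}\label{theorem:alpha}
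Let $a\in\{2,4,8\}$. Then $\alpha_G(Y_a)=\dfrac{5}{3(a+1)}$.
\end{theorem}

Most of the argument is not specific to $Y_a$. Let $Z$ be a closed orbit in a
Fano $G$-manifold $X$, and let $N$ be the normal space to $Z$ at a point $o$.
It is a representation of the stabilizer $G_o$. Put
$$
c(Z)=\inf\Big\{e\cdot\lct_0(W)\ \Big|\ e\ge 1,\ \
0\ne W\subset\Sym^e(N^*)\ \text{is a $G_o$-invariant subspace}\Big\},
$$
where $\lct_0(W)$ is the log canonical threshold at $0\in N$ of the ideal
generated by $W$.

\begin{theorem}\label{theorem:orbits}
Let $X$ be a Fano manifold of dimension $n$, and let $G\subset\Aut(X)$ be a
connected semisimple subgroup. Assume that every closed orbit $Z\subset X$ has
the following properties:
\begin{itemize}
\item $0<\dim(Z)<n$;
\item the representation $N$ of the stabilizer is irreducible;
\item $\det(\mathcal{N}_{Z/X})\sim_{\mathbb{Q}}-\gamma(Z)K_X|_Z$ for some
rational number $\gamma(Z)>0$.
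\end{itemize}
Then
$$
\delta_G(X)\ge\inf_Z\frac{(n+1)\,\gamma(Z)\,c(Z)}{\operatorname{codim}(Z)^2}.
$$
\end{theorem}

\begin{example}
Let $X=\PP^n$ with $n\ge 2$, and let $G$ be the image of
$\mathrm{SO}_{n+1}(\CC)$. The only closed orbit is a quadric $Z$, for which
$\gamma(Z)=2/(n+1)$ and $c(Z)=1$. Theorem~\ref{theorem:orbits} gives
$\delta_G(X)\ge 2$. This is an equality, because $S(-K_X;Z)=1/2$.
\end{example}

\begin{remark}
Three of our tools are borrowed. Averaging over irreducible summands is the
equivariant form of the basis type divisors of \cite{FO18} (cf. \cite{Zh21}).
Weighting highest weights by Weyl's dimension formula is familiar from the
spherical case \cite{De20}. Treating the fixed and the mobile part of an
invariant linear system separately, as we do in Lemma~\ref{lemma:cubics},
follows \cite{CS09} (cf. \cite{Do07}). The additional ingredient is
Proposition~\ref{proposition:barycenter}, which bounds the average highest
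weight of $H^0(X,mH)$ without any knowledge of the multiplicities.
\end{remark}

Section~\ref{section:preliminaries} collects the facts on thresholds that we
need. In Section~\ref{section:orbits} we study a $G$-manifold near a closed
orbit and prove Theorem~\ref{theorem:orbits}. In
Section~\ref{section:reductions} we identify the normal space to a closed orbit
in $Y_a$ with the space of binary cubics, and deduce
Theorems~\ref{theorem:main} and~\ref{theorem:alpha}.

\section{Preliminaries}
\label{section:preliminaries}

Let $\mathfrak{a}$ and $\mathfrak{b}$ be non-zero ideal sheaves on a smooth
variety, and let $x$ be a point. We write $\lct_x(\mathfrak{a})$ for the log
canonical threshold at $x$, and we put $1/\lct_x(\mathfrak{a})=0$ if
$\mathfrak{a}$ is trivial at $x$. The threshold does not change under pull-back
by a smooth morphism (see \cite{Ko97} for this and the next standard facts).
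If the closed center of a prime divisor $E$ contains $x$, then
\begin{equation}\label{equation:lct}
\ord_E(\mathfrak{a})\le\frac{A(E)}{\lct_x(\mathfrak{a})},
\end{equation}
and $\lct_x(\mathfrak{a})$ is the largest number with this property. Therefore
\begin{equation}\label{equation:product}
\frac{1}{\lct_x(\mathfrak{a}\mathfrak{b})}\le
\frac{1}{\lct_x(\mathfrak{a})}+\frac{1}{\lct_x(\mathfrak{b})}.
\end{equation}
Let $W$ be a non-zero space of forms of degree $e\ge 1$ on $\CC^k$, and let
$\mathcal{W}$ be the corresponding linear system on $\PP^{k-1}$. Blowing up the
origin, we get
\begin{equation}\label{equation:cone}
\lct_0(W)=\min\Big\{\frac{k}{e},\ \lct\big(\PP^{k-1},\mathcal{W}\big)\Big\}.
\end{equation}

Identify $\CC^4$ with the space of binary cubic forms. Let $\mathsf{D}$ be the
discriminant, which is an irreducible form of degree $4$ on $\CC^4$.

\begin{lemma}\label{lemma:cubics}
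Let $W$ be a non-zero $\SL_2(\CC)$-invariant space of forms of degree $e$ on
$\CC^4$. Then the greatest common divisor of the elements of $W$ is a power
$\mathsf{D}^j$, and
$$
\frac{1}{\lct_0(W)}\le\frac{6j}{5}+\frac{e-4j}{2\sqrt{3}}\le\frac{3e}{10}.
$$
Moreover, one has $\lct_0(\mathsf{D})=5/6$.
\end{lemma}

\begin{proof}
The group $\SL_2(\CC)$ has three orbits on $\PP^3$: the twisted cubic $C$
formed by the cubes of linear forms, the complement of $C$ in the surface
$\{\mathsf{D}=0\}$, and the complement of this surface. So $\{\mathsf{D}=0\}$
is the only invariant surface, which gives the first assertion.

Write a monic cubic as $(x-t)^3+p(x-t)+q$. Then $t,p,q$ are coordinates on an
affine chart of $\PP^3$ that meets all three orbits, and in this chart
$\mathsf{D}$ is proportional to $4p^3+27q^2$. Hence $\lct_0(\mathsf{D})=5/6$ by
\eqref{equation:cone}.

Write $W=\mathsf{D}^jW'$ and $e'=e-4j$. We claim that
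$$
\frac{1}{\lct_0(W')}\le\frac{e'}{2\sqrt{3}}.
$$
We may assume that $e'>0$. The linear system $\mathcal{W}'$ is invariant and
has no fixed components. Suppose that $(\PP^3,t\mathcal{W}')$ is not log
canonical for some $t>0$. The locus where this happens is invariant and has
codimension at least two, so it is the curve $C$. Let $M_1$ and $M_2$ be general
members of $\mathcal{W}'$. Corti's inequality \cite[Theorem~3.1]{Co00} says that
two general members of a mobile linear system $\mathcal{M}$ on a smooth surface
have local intersection number greater than $4/t^2$ at a point where
$t\mathcal{M}$ is not log canonical. We apply it on a general plane, which
meets $C$ in three points, and obtain
$$
(e')^2\ge 3\operatorname{mult}_C(M_1\cdot M_2)>\frac{12}{t^2}.
$$
Thus $\lct(\PP^3,\mathcal{W}')\ge 2\sqrt{3}/e'$. Since $2\sqrt{3}<4$, the claim
follows from \eqref{equation:cone}.

Now \eqref{equation:product} gives the first inequality of the lemma. The
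second one holds because $1/(2\sqrt{3})<3/10$.
\end{proof}

Let a connected semisimple group $G$ act on a projective manifold $X$, and let
$H$ be an ample $G$-linearized line bundle. Put
$$
R_m=H^0(X,mH),\qquad h(m)=\dim(R_m).
$$
If $E$ is a $G$-invariant prime divisor over $X$, then the subspaces
$$
\mathcal{F}_E^jR_m=\big\{u\in R_m\ \big|\ \ord_E(u)\ge j\big\}
$$
are submodules. So $\ord_E$ takes the same value on all non-zero elements of an
irreducible submodule $V\subset R_m$. We denote this value by $\ord_E(V)$.

\begin{lemma}\label{lemma:averaging}
For every decomposition $R_m=\bigoplus_iV_i$ into irreducible submodules, one
has
$$
\sum_i\ord_E(V_i)\dim(V_i)\le\sum_{j\ge 1}\dim\big(\mathcal{F}_E^jR_m\big),
$$
and for some decomposition this is an equality.
\end{lemma}

\begin{proof}
The sum of the $V_i$ with $\ord_E(V_i)\ge j$ is contained in
$\mathcal{F}_E^jR_m$. Adding up dimensions over $j\ge 1$, we get the
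inequality. To get equality, choose an invariant complement of
$\mathcal{F}_E^{j+1}R_m$ in $\mathcal{F}_E^jR_m$ for every $j\ge 0$, and
decompose these complements.
\end{proof}

\section{Closed orbits}
\label{section:orbits}

Let $X$ be a projective manifold of dimension $n$ with an action of a connected
semisimple group $G$, and let $H$ be a very ample $G$-linearized line bundle.
Fix a closed orbit $Z\subset X$ of dimension $z>0$ and codimension $k>0$.

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $o\in Z$
be the point fixed by the opposite Borel subgroup, so that $B\cdot o$ is dense
in $Z$. The restriction map $R_1\to H^0(Z,H|_Z)$ is non-zero on some
irreducible summand, and hence injective on it. Let $s\in R_1$ be a highest
weight vector of this summand, and let $\omega$ be its weight. Since $s|_Z$ is
a non-zero $B$-eigenvector, we have $s(o)\ne 0$. In particular, the torus $T$
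acts on the fiber of $H$ at $o$ with weight $\omega$.

Let $P\supset B$ be the stabilizer of the line $\CC s$, let $P_u$ be its
unipotent radical, and let $L\supset T$ be its Levi subgroup. As $H|_Z$ is
ample, the stabilizer of $o$ is the opposite parabolic subgroup with the same
Levi subgroup. Thus the set $\Phi$ of positive roots $\beta$ with
$\langle\omega,\beta^\vee\rangle>0$ has exactly $z$ elements, and the other
positive roots are orthogonal to $\omega$. Put
$$
\xi=\frac{1}{z}\sum_{\beta\in\Phi}
\frac{\beta^\vee}{\langle\omega,\beta^\vee\rangle},
\qquad
\ell(\lambda)=\langle\lambda,\xi\rangle.
$$
Then $\ell(\omega)=1$, and $\ell(\lambda)\ge 0$ for every dominant weight
$\lambda$. The Weyl group of $L$ permutes $\Phi$ and fixes $\omega$, so it
fixes $\xi$. Therefore $\xi$ lies in the center of the Lie algebra of $L$.

\begin{proposition}\label{proposition:barycenter}
Decompose $R_m=\bigoplus_iV_i$ into irreducible submodules, and let $\lambda_i$
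be the highest weight of $V_i$. Then
$$
\limsup_{m\to\infty}\frac{1}{m\,h(m)}\sum_i\big(m-\ell(\lambda_i)\big)\dim(V_i)
\le\frac{k}{n+1}.
$$
\end{proposition}

\begin{proof}
Let $\rho$ be the half-sum of the positive roots. For a dominant weight
$\lambda$, denote by $d(\lambda)$ the dimension of the irreducible module of
highest weight $\lambda$, and put $p(\lambda)=\ell(\lambda+\rho)$. Then
$p(\lambda)$ is the arithmetic mean of the $z$ positive numbers
$$
x_\beta=\frac{\langle\lambda+\rho,\beta^\vee\rangle}
{\langle\omega,\beta^\vee\rangle},\qquad\beta\in\Phi.
$$
Weyl's dimension formula and the inequality between the arithmetic and the
harmonic mean give
$$
\frac{d(\lambda+\omega)}{d(\lambda)}=\prod_{\beta\in\Phi}
\Big(1+\frac{1}{x_\beta}\Big)\ge 1+\sum_{\beta\in\Phi}\frac{1}{x_\beta}
\ge 1+\frac{z}{p(\lambda)}.
$$
Since $p(\lambda+\omega)=p(\lambda)+1$, it follows that
\begin{equation}\label{equation:growth}
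p(\lambda+\omega)\,d(\lambda+\omega)\ge p(\lambda)\,d(\lambda)+(z+1)\,d(\lambda).
\end{equation}

Put $\Theta(m)=\sum_ip(\lambda_i)d(\lambda_i)$. All terms of this sum are
positive. Multiplication by $s$ embeds the space of highest weight vectors of
weight $\lambda$ in $R_m$ into the space of highest weight vectors of weight
$\lambda+\omega$ in $R_{m+1}$. So the multiplicity of $\lambda+\omega$ in
$R_{m+1}$ is at least the multiplicity of $\lambda$ in $R_m$, and
\eqref{equation:growth} yields
$$
\Theta(m+1)\ge\Theta(m)+(z+1)h(m).
$$
For $m\gg 0$, the function $h(m)$ is a polynomial of degree $n$. Hence
$$
\Theta(m)\ge(z+1)\sum_{i=0}^{m-1}h(i)=\Big(\frac{z+1}{n+1}+o(1)\Big)m\,h(m).
$$
It remains to note that $k=n-z$ and that
$$
\sum_i\big(m-\ell(\lambda_i)\big)\dim(V_i)=\big(m+\ell(\rho)\big)h(m)-\Theta(m).
$$
\end{proof}

Next we interpret the number $m-\ell(\lambda)$ geometrically. Let $N$ be the
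normal space to $Z$ at~$o$. From now on we assume that $N$ is an irreducible
representation of $G_o$. Then the unipotent radical of $G_o$ acts trivially on
$N$, so that $N$ is an irreducible $L$-module, and $\xi$ acts on it by a scalar
$\mu$. If $\det(\mathcal{N}_{Z/X})\sim_{\mathbb{Q}}bH|_Z$, then
\begin{equation}\label{equation:mu}
\mu=\frac{b}{k}.
\end{equation}
Indeed, linearizations are unique because $G$ is semisimple, so $T$ acts on
$\det(N)$ with weight~$b\omega$. We also assume that $\mu>0$. Put
$X_s=\{s\ne 0\}$.

\begin{lemma}\label{lemma:slice}
There is an $L$-equivariant and $P_u$-invariant morphism $\pi\colon X_s\to N$
that is smooth at $o$, maps $o$ to $0$, and has the following property. For
every irreducible submodule $V\subset R_m$ of highest weight $\lambda$, the
space of $P_u$-invariant vectors in $V$ is
$$
V^{P_u}=s^m\cdot\pi^*(W),
$$
where $W$ is a non-zero $L$-invariant space of forms on $N$ of degree
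$$
e=\frac{m-\ell(\lambda)}{\mu}.
$$
\end{lemma}

\begin{proof}
By the local structure theorem of Brion, Luna and Vust \cite{BLV86}, the affine
variety $X_s$ contains a closed $L$-invariant subvariety $\Sigma\ni o$ such
that the action map
$$
P_u\times\Sigma\longrightarrow X_s
$$
is an isomorphism. Thus $\Sigma$ is smooth and irreducible. As $P_u\cdot o$ is
open in $Z$, the $L$-module $T_o\Sigma$ is isomorphic to $N$.

Let $\mathfrak{m}\subset\mathcal{O}(\Sigma)$ be the ideal of $o$. An
$L$-equivariant splitting of the surjection
$\mathfrak{m}\to\mathfrak{m}/\mathfrak{m}^2\cong N^*$ defines an
$L$-equivariant morphism $\Sigma\to N$ that is \'etale at $o$. Let $\pi$ be its
composition with the projection $X_s\to\Sigma$.

The space $V^{P_u}$ is an irreducible $L$-module of highest weight $\lambda$,
so $\xi$ acts on it by the scalar~$\ell(\lambda)$. Take $u\in V^{P_u}$. The
function $u/s^m$ is $P_u$-invariant, and therefore comes from $\Sigma$. It is
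an eigenvector of $\xi$ with eigenvalue $\ell(\lambda)-m$. On the other hand,
$$
\widehat{\mathcal{O}}_{\Sigma,o}\cong\prod_{i\ge 0}\Sym^i(N^*),
$$
and $\xi$ acts on the $i$-th factor by $-i\mu$. Since $\mu\ne 0$, the expansion
of $u/s^m$ is a single form $w$ of degree $e$. Hence $u/s^m=\pi^*(w)$. The
space $W$ of all these forms is $L$-invariant, because $s$ is an eigenvector
of $L$.
\end{proof}

\begin{lemma}\label{lemma:valuation}
Let $V$ and $W$ be as in Lemma~\ref{lemma:slice}, and let $E$ be a
$G$-invariant prime divisor over $X$ whose center contains $Z$. Then
$$
\ord_E(V)\le\frac{A(E)}{\lct_0(W)}.
$$
\end{lemma}

\begin{proof}
The center of $E$ contains $o$, so $\ord_E(s)=0$. Let $\mathfrak{a}$ be the
ideal on $X_s$ generated by $\pi^*(W)$. Since $\ord_E$ is constant on
$V\setminus\{0\}$, we have $\ord_E(V)=\ord_E(\mathfrak{a})$. Since $\pi$ is
smooth at~$o$, we have $\lct_o(\mathfrak{a})=\lct_0(W)$. Now use
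\eqref{equation:lct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:orbits}]
Choose $q$ such that $H=-qK_X$ is very ample. Let $E$ be a $G$-invariant prime
divisor over $X$. Its center is closed and invariant, so it contains a closed
orbit~$Z$. For this orbit, one has $\mu=\gamma(Z)/(qk)$ by \eqref{equation:mu}.

Take a decomposition $R_m=\bigoplus_iV_i$ for which
Lemma~\ref{lemma:averaging} gives an equality. By Lemmas~\ref{lemma:slice}
and~\ref{lemma:valuation} and the definition of $c(Z)$, we have
$$
\ord_E(V_i)\le A(E)\,\frac{m-\ell(\lambda_i)}{\mu\,c(Z)}.
$$
Multiply by $\dim(V_i)$, sum over $i$, and apply
Proposition~\ref{proposition:barycenter}. This gives
$$
q\,S(-K_X;E)=S(H;E)\le\frac{A(E)}{\mu\,c(Z)}\cdot\frac{k}{n+1}
=\frac{q\,k^2A(E)}{(n+1)\,\gamma(Z)\,c(Z)},
$$
as required.
\end{proof}

\section{Varieties of reductions}
\label{section:reductions}

Let $Y=Y_a$, where $a\in\{2,4,8\}$. Denote by $\mathcal{U}$ the tautological
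subbundle of rank $2$ on $Y$, so that $H=\det(\mathcal{U}^*)$ is very ample and
$G$-linearized. We write $x\circ y$ for the Jordan product, and $(x^2)_0$ for
the traceless part of $x^2$. We need the following classical facts (see
\cite{Ja68}, \cite{IM05}):
\begin{itemize}
\item a general element of $J_0$ is $G$-conjugate to a diagonal matrix with
distinct entries;
\item the $G$-module $J_0$ is irreducible, its non-zero weights are the $3a$
short roots of $G$, and each of them has multiplicity one (for $a=2$ all roots
count as short);
\item some maximal torus $T\subset G$ fixes all diagonal matrices.
\end{itemize}
For every short root $\beta$, choose a non-zero vector $y_\beta\in J_0$ of
weight $\beta$.

\begin{lemma}\label{lemma:product}
If $\beta$, $\beta'$ and $\beta+\beta'$ are short roots, then
$y_\beta\circ y_{\beta'}\ne 0$.
\end{lemma}

\begin{proof}
The three spaces $J_{12}$, $J_{23}$, $J_{13}$ of off-diagonal entries are
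$T$-invariant and are spanned by vectors of non-zero weight. Up to a scalar,
the product $J_{12}\times J_{23}\to J_{13}$ is the multiplication
in~$\mathbb{A}$, so it is not zero. Thus the assertion holds for at least one
pair $\{\beta,\beta'\}$.

The short roots form a root system of type $A_2$, $A_3$ or $D_4$. The Weyl group
of each of these systems is transitive on unordered pairs of roots whose sum is
a root. It is contained in the Weyl group of $G$, and the normalizer of $T$
preserves the product. So the assertion holds for all pairs.
\end{proof}

\begin{lemma}\label{lemma:closed-orbits}
Every closed orbit $Z\subset Y$ has dimension $3a-4$ and contains a plane
$$
U=\langle y_\theta,\ y_{\theta-\eta}\rangle,
$$
where $\theta$, $\eta$ and $\theta-\eta$ are short roots. The product of any
two elements of $U$ is zero, and the image of the stabilizer of $U$ in
$\mathrm{GL}(U)$ contains $\SL(U)$.
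\end{lemma}

\begin{proof}
The orbit $Z$ contains a plane $U$ that is invariant under a Borel subgroup
$B\supset T$. This plane is spanned by the highest weight vector $y_\theta$ and
one more weight vector. Since $J_0$ is irreducible, some simple root vector
maps the latter to a non-zero multiple of $y_\theta$. So its weight is
$\theta-\eta$, where $\eta$ is a simple root with
$\langle\theta,\eta^\vee\rangle>0$. The line $\Lambda^2U$ is spanned by a
highest weight vector of weight $2\theta-\eta$, and this weight determines $Z$.
In Bourbaki's numbering the possibilities are as follows.
$$
\begin{array}{c|c|c|c|c|c}
a&\text{type of}\ G&\theta&\eta&2\theta-\eta&\dim(Z)\\ \hline
2&A_2&\varpi_1+\varpi_2&\alpha_1\ \text{or}\ \alpha_2&
3\varpi_2\ \text{or}\ 3\varpi_1&2\\
4&C_3&\varpi_2&\alpha_2&\varpi_1+\varpi_3&8\\
8&F_4&\varpi_4&\alpha_4&\varpi_3&20
\end{array}
$$
In every case $\eta$ is short and $\langle\theta,\eta^\vee\rangle=1$. Hence
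$\theta-\eta$ is a short root, and $U$ is the standard representation of the
group $\SL_2(\CC)$ associated with $\eta$. Finally, none of $2\theta$,
$2\theta-\eta$, $2(\theta-\eta)$ is a weight of $J$, which gives $U\circ U=0$.
\end{proof}

For every plane $U\in Y$ and every $x\in U$, one has $(x^2)_0\in U$. Indeed,
this is a closed $G$-invariant condition, and the plane of diagonal matrices
satisfies it. So the formula
$$
\phi_U(x)=x\wedge(x^2)_0\in\Lambda^2U
$$
defines a $G$-invariant section $\phi$ of the vector bundle
$$
\mathcal{E}=\Sym^3(\mathcal{U}^*)\otimes\det(\mathcal{U}).
$$
This is the binary cubic form classically attached to the cubic algebra
$\CC\oplus U$ (cf. \cite{Mi85}).

\begin{lemma}\label{lemma:normal-bundle}
For every closed orbit $Z\subset Y$, there is a $G$-equivariant isomorphism
$\mathcal{N}_{Z/Y}\cong\mathcal{E}|_Z$. In particular, the normal space to $Z$
is an irreducible representation of the stabilizer, and
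$\det(\mathcal{N}_{Z/Y})\sim 2H|_Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:closed-orbits}, the section $\phi$ vanishes on $Z$. Its
differential is a $G$-equivariant map
$$
d\phi\colon\mathcal{N}_{Z/Y}\longrightarrow\mathcal{E}|_Z.
$$
By the same lemma, both bundles have rank $4$, and the fibers of
$\mathcal{E}|_Z$ are irreducible representations of the stabilizers. So it is
enough to show that $d\phi\ne 0$.

If $x\in J_0$ is such that $x$ and $(x^2)_0$ are linearly independent, then the
plane they span belongs to $Y$. For a general $x$ this plane is conjugate to
the plane of diagonal matrices, and the other cases follow by continuity. We
apply this to
$$
x_t=y_{\theta-\eta}+ty_\eta.
$$
The squares of $y_{\theta-\eta}$ and $y_\eta$ vanish, because twice a short
root is not a weight of $J$. By Lemma~\ref{lemma:product}, we get
$x_t^2=\kappa ty_\theta$ with $\kappa\ne 0$. Hence the plane
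$U_t=\langle x_t,y_\theta\rangle$ lies in $Y$ for $t\ne 0$, and $U_0\in Z$.
Along this curve
$$
\phi_{U_t}(x_t)=\kappa t\cdot x_t\wedge y_\theta,
$$
so $\phi$ vanishes at $t=0$ to order exactly one. Thus $d\phi\ne 0$.

The last assertion follows from $\det(\mathcal{E})\sim 6H-4H$.
\end{proof}

Fix a closed orbit $Z\subset Y$, and use the notation of
Section~\ref{section:orbits}. We have shown that $N$ is the space of binary
cubics, and that every $L$-invariant space of forms on $N$ is
$\SL_2(\CC)$-invariant. Taking \eqref{equation:mu} into account, we have
\begin{equation}\label{equation:numbers}
n=3a,\qquad k=4,\qquad\mu=\frac{1}{2}.
\end{equation}

The discriminant of $\phi$ is a $G$-invariant section $D$ of the line bundle
$$
\det(\mathcal{U}^*)^{\otimes 6}\otimes\det(\mathcal{U})^{\otimes 4}
\cong\mathcal{O}_Y(2H).
$$
On the plane of diagonal matrices $\mathrm{diag}(t_1,t_2,t_3)$, the cubic
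$\phi$ is a non-zero multiple of $(t_1-t_2)(t_2-t_3)(t_3-t_1)$. So $D\ne 0$.
Let $\Delta\in|2H|$ be its divisor.

\begin{lemma}\label{lemma:boundary}
Up to a non-zero scalar, one has $D=s^2\pi^*(\mathsf{D})$. The divisor $\Delta$
is prime, and
$$
S(H;\Delta)=\frac{1}{2(3a+1)}.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:slice} to the trivial module $\CC D\subset R_2$. We get
$D=s^2\pi^*(w)$, where $w$ is a form of degree $4$ that spans an
$\SL_2(\CC)$-invariant line. By Lemma~\ref{lemma:cubics}, it is proportional
to~$\mathsf{D}$.

Every irreducible component of $\Delta$ is $G$-invariant, and it is ample by
Theorem~\ref{theorem:IM}. So it meets $Z$, and hence passes through $o$. The
lowest order term at $o$ of the local equation $\pi^*(\mathsf{D})$ is an
irreducible polynomial. Therefore $\Delta$ is reduced and irreducible. Finally,
one has $\mathcal{F}_\Delta^jR_m\cong R_{m-2j}$, which gives
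$$
S(H;\Delta)=\int_0^{1/2}(1-2t)^{3a}\,dt=\frac{1}{2(3a+1)}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $E$ be a $G$-invariant prime divisor over $Y$. Take for $Z$ a closed orbit
contained in the center of $E$.

Let $V\subset R_m$ be an irreducible submodule of highest weight $\lambda$. The
space $W$ given by Lemma~\ref{lemma:slice} consists of forms of degree
$e=2(m-\ell(\lambda))$. Let $\mathsf{D}^j$ be their greatest common divisor.
Then $j\le\ord_\Delta(V)$ by Lemma~\ref{lemma:boundary}. Since
$6/5>2/\sqrt{3}$, Lemmas~\ref{lemma:cubics} and~\ref{lemma:valuation} give
\begin{equation}\label{equation:key}
\frac{\ord_E(V)}{A(E)}\le\frac{6j}{5}+\frac{e-4j}{2\sqrt{3}}
\le\frac{m-\ell(\lambda)}{\sqrt{3}}
+\Big(\frac{6}{5}-\frac{2}{\sqrt{3}}\Big)\ord_\Delta(V).
\end{equation}

Choose a decomposition $R_m=\bigoplus_iV_i$ for which
Lemma~\ref{lemma:averaging}, applied to $E$, gives an equality. Write
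\eqref{equation:key} for $V_i$, multiply it by $\dim(V_i)/(m\,h(m))$, sum over
$i$, and let $m\to\infty$. The left hand side tends to $S(H;E)/A(E)$. On the
right hand side we bound the first term by
Proposition~\ref{proposition:barycenter} and \eqref{equation:numbers}, and the
second term by Lemma~\ref{lemma:averaging} applied to $\Delta$. Using
Lemma~\ref{lemma:boundary}, we obtain
$$
\frac{S(H;E)}{A(E)}\le\frac{1}{\sqrt{3}}\cdot\frac{4}{3a+1}
+\Big(\frac{6}{5}-\frac{2}{\sqrt{3}}\Big)\frac{1}{2(3a+1)}
=\frac{\sqrt{3}+3/5}{3a+1}.
$$
As $S(-K_Y;E)=(a+1)S(H;E)$, this is the required bound for $\delta_G(Y)$.

To see that the bound exceeds $1$, note that $3\cdot 15^2=675<676=26^2$. Hence
$$
\sqrt{3}+\frac{3}{5}<\frac{26}{15}+\frac{3}{5}=\frac{7}{3}\le\frac{3a+1}{a+1}
$$
for $a\ge 2$. The last assertion of the theorem now follows from
Theorem~\ref{theorem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:alpha}]
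Let $\mathcal{D}\subset|mH|$ be a non-empty $G$-invariant linear system. The
set of points where its local log canonical threshold is smallest is closed and
invariant, so it contains a closed orbit $Z$. The space of sections of
$\mathcal{D}$ contains an irreducible submodule $V$. The corresponding space
$W$ consists of forms of degree $e=2(m-\ell(\lambda))\le 2m$. By
Lemma~\ref{lemma:cubics}, we have
$$
\lct(Y,\mathcal{D})=\lct_o(\mathcal{D})\ge\lct_0(W)\ge\frac{5}{3m}.
$$
By Lemmas~\ref{lemma:cubics} and~\ref{lemma:boundary}, equality holds when $m$
is even and $\mathcal{D}$ consists of the divisor $\frac{m}{2}\Delta$. Since
$-K_Y\sim(a+1)H$, the assertion follows.
\end{proof}

\begin{remark}
For the closed orbits in $Y_a$, one has $\gamma(Z)=2/(a+1)$ and $c(Z)=10/3$. So
Theorem~\ref{theorem:orbits} alone bounds $\delta_G(Y_a)$ from below by
$35/36$, $13/12$ and $125/108$ for $a=2$, $4$ and $8$. The separate treatment
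of the divisor $\Delta$ in \eqref{equation:key} is needed only for $Y_2$.
\end{remark}

\begin{remark}\label{remark:not-spherical}
The morphism $\pi$ of Lemma~\ref{lemma:slice} is dominant, and it is
$B$-equivariant if we let $P_u$ act trivially on $N$. By
Lemma~\ref{lemma:normal-bundle}, the group $B$ acts on the four-dimensional
space $N$ through a Borel subgroup of $\mathrm{GL}_2(\CC)$, which has dimension
three. Hence $B$ has no dense orbit in $Y$.
\end{remark}

\end{document}
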